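# Monodromy and Koszul duality for nearby cycles of local models

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

To a split reductive group $G$ over a local field and a dominant coweight $\mu$ one attaches a projective scheme $M_\mu$ over the ring of integers, the Iwahori local model. For minuscule $\mu$ it describes the singularities of Shimura varieties with Iwahori level structure. Haines and Ngô [HN] proved, for $\mathrm{GL}$ and $\mathrm{GSp}$, Kottwitz' formula for the semi-simple trace of Frobenius on its nearby cycles. The formula holds for all split groups by Gaitsgory [G] and Pappas–Zhu [PZ].

The semi-simple trace is designed to forget the monodromy operator $N$. The true local factor of the Hasse–Weil zeta function depends on $N$, see [Ra]. One would therefore like to describe the sheaf of nearby cycles itself, together with its monodromy.

After a translation, the nearby cycles form a mixed perverse sheaf $\Psi_\mu$ on the neutral component of the affine flag variety. It carries two operators
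$$N:\Psi_\mu\to\Psi_\mu(-1),\qquad L:\Psi_\mu\to\Psi_\mu[2](1),$$
the second being the first Chern class of an ample line bundle. Mixed complexes on the affine flag variety also have a non-geometric symmetry $\kappa$, Koszul duality, which exchanges intersection complexes with tilting sheaves. It does not preserve perversity in general.

**Expectation (Arkhipov–Bezrukavnikov).** *The sheaves of nearby cycles are Koszul self-dual.*

This is asserted in [AB], in the remark motivating Theorem 7 there, as a property of a duality which was then conjectural. Bezrukavnikov and Yun [BY] later constructed the duality, and pointed to the exchange of Lefschetz and monodromy operators as one of its typical features. Elias [E] studies the nearby cycles in type $A$ through Soergel bimodules. A comparison of Koszul duality with linear Koszul duality for coherent sheaves appears in [BBMY, §8]. We know of no proof of the self-duality in the literature. Here we prove it, with the operators, in equal and in mixed characteristic.

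**Main Theorem.** *Let $G$ be split with simple adjoint group, let $\mu$ be any dominant coweight, and put $\mu^*=-w_0\mu$. Then $\Psi_\mu$ is, up to Tate twist, an explicit quotient of one indecomposable tilting sheaf. There is an isomorphism*
$$\kappa(\Psi_\mu)\cong\Psi_{\mu^*},$$
*unique up to a scalar. Up to non-zero constants, it carries $N$ to $L$ and $L$ to $N$.*

Three consequences are given in section 8.

- Every stalk of the nearby cycles has a symmetry which mixes degree and weight. Kottwitz' formula sees only the alternating sum over degrees.
- Replacing each intersection complex in the monodromy filtration by the corresponding tilting sheaf gives a resolution of $\Psi_\mu$. Gabber's purity theorem becomes a hard Lefschetz theorem for this resolution.
- The complex of derived inertia invariants is dual to the homology of the $\mathbb G_m$-torsor of an ample line bundle.

The strategy follows the pattern of [HN], where a function is identified by a formal property and by its average over a maximal compact subgroup. We show that a perverse sheaf with two formal properties can be recovered from its convolution with the big tilting sheaf. We then check that $\kappa(\Psi_\mu)$ and $\Psi_{\mu^*}$ both have these properties and have the same convolution. The idea of discarding all simple objects but one goes back to Soergel [S], and was applied to nearby cycles in [AB] and [BRR]. The tilting theorem of [AB] is an essential input.

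The result is local. It falls short of Deligne's weight-monodromy conjecture for the cohomology of the generic fibre, which is the hypothesis used in [Ra] and [HN] to reach the true local factor. That conjecture is not proved here.

## 2. Local models

### 2.1 Definitions

Let $F$ be a non-Archimedean local field with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $k=\mathbb F_q$ of characteristic $p$. We use $\overline{\mathbb Q}_\ell$-coefficients, $\ell\ne p$, and fix a square root of $q$.

Let $G\supset B\supset T$ be split reductive over $\mathcal O$, with simple adjoint group. Let $W$ be the Weyl group, $w_0$ its longest element, and $d=l(w_0)$. Write the extended affine Weyl group as $\tilde W=W_a\rtimes\Omega$. For dominant $\mu$, let $\omega_\mu\in\Omega$ be the image of the translation $t_\mu$, and let $w_\mu$ be the longest element of $Wt_\mu W$. Then
$$w_{\mu^*}=w_\mu^{-1},\qquad \omega_{\mu^*}=\omega_\mu^{-1}.$$

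Consider the ind-scheme over $\operatorname{Spec}\mathcal O[x]$ which classifies $G$-bundles on the $t$-line with a $B$-reduction at $t=0$, the whole being trivialized away from $t=x$. Over $x\neq0$ it is the constant family with fibre the affine Grassmannian $\mathrm{Gr}$. Over $x=0$ it is the affine flag variety. Let $\mathbb M_\mu$ be the closure of the family of Schubert varieties $\overline{\mathrm{Gr}}{}^{\mu}$. The local model $M_\mu$ is the flat part of its pull-back by $x=\varpi$, see [PZ].

Let $\mathcal A_\mu$ be the intersection complex of the generic fibre, normalized to be perverse and self-dual. Put $Z_\mu=\mathrm R\Psi(\mathcal A_\mu)$. We regard it as a sheaf over $k$ by means of a Frobenius lift fixing a compatible system of roots $\varpi^{1/m}$, $p\nmid m$.

### 2.2 Sheaves on the special fibre

Let $\mathcal F\ell$ be the affine flag variety over $k$, let $I$ be the Iwahori subgroup, and let $\pi:\mathcal F\ell\to\mathrm{Gr}$ be the projection. For $w\in\tilde W$ let $\Delta_w$, $\nabla_w$, $\mathrm{IC}_w$ be the $!$-, $*$- and intermediate extensions of $\overline{\mathbb Q}_\ell[l(w)](l(w)/2)$ from the Schubert cell of $w$. Put $\delta=\Delta_e$. We use the following standard facts on convolution, see [AB].

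- If lengths add, then $\Delta_x*\Delta_y=\Delta_{xy}$ and $\nabla_x*\nabla_y=\nabla_{xy}$.
- On either side, convolution with $\Delta_x$ is left $t$-exact and convolution with $\nabla_x$ is right $t$-exact. Hence $\Delta_x*\nabla_y$ and $\nabla_x*\Delta_y$ are perverse.
- For a simple reflection $s\in W_a$, convolution with $\nabla_s$ has perverse amplitude $[-1,0]$, and convolution with $\Delta_s$ has amplitude $[0,1]$. If $sw<w$, then
$$\nabla_s*\mathrm{IC}_w=\mathrm{IC}_w[1](\tfrac12),\qquad \Delta_s*\mathrm{IC}_w=\mathrm{IC}_w[-1](-\tfrac12).$$
The same holds on the right.

Write a coweight as $\lambda=b-a$, with $a,b$ regular dominant. The Wakimoto sheaf and its Verdier dual are
$$J_\lambda=\Delta_{t_{-a}}*\nabla_{t_b}=\nabla_{t_b}*\Delta_{t_{-a}},\qquad
\mathbb DJ_\lambda=\nabla_{t_{-a}}*\Delta_{t_b}=\Delta_{t_b}*\nabla_{t_{-a}}.\tag{1}$$

### 2.3 Independence of the local field

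The next lemma reduces everything to equal characteristic. Its method, testing a map by hyperbolic localization, is used in [AGLR].

**Lemma 1.** *The sheaf $Z_\mu$, with its Frobenius and its monodromy, is the same for $F$ and for $k(\!(x)\!)$.*

*Proof.* Let $D$ be the strict henselization of $\operatorname{Spec}\mathcal O[x]$ at $(\varpi,x)$. Let $U$ be obtained from $D$ by adjoining all $x^{\pm1/m}$, $p\nmid m$. For a complex $C$ on $\overline{\mathrm{Gr}}{}^\mu_{\mathcal O}$ put
$$\Psi_D(C)=i^*\mathrm Rj_*C_U,$$
where $j:\mathbb M_{\mu,U}\to\mathbb M_{\mu,D}$ and $i$ is the inclusion of the closed fibre.

The geometric generic points of the traits $x=\varpi$ and $\varpi=0$ lift to $U$. So $\Psi_D(C)$ maps to the nearby cycles along each trait. These maps are Galois equivariant, and both Galois groups act on $\Psi_D(C)$ through their common tame quotient. It suffices to show that the maps are isomorphisms.

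The complex $\mathcal A_\mu$ extends over $\mathcal O$, with cohomology sheaves geometrically constant along the orbits $\mathrm{Gr}^\lambda$ [HN, §5]. By dévissage we may take for $C$ the extension by zero of $\Lambda=\mathbb Z/\ell^r$ from one orbit.

Let $\mathbb G_m$ act through a regular cocharacter of $T$. On equivariant complexes, hyperbolic localization commutes with inverse and direct image under any change of base, hence with $\Psi_D$ and with nearby cycles [Ri, §3]. Topologically, the fixed locus is a disjoint union of sections $(t-x)^\nu$ and of components contained in $x=0$. On the latter, both sides vanish. On a section, the hyperbolic localization of $C$ is geometrically constant, because $C$ has no vanishing cycles over $\mathcal O$ [HN, Lemma 16]. Since $\mathrm R\Gamma(U,\Lambda)=\Lambda$ by relative purity, the cone $K$ of each map has zero hyperbolic localization.

By smooth base change, the cohomology sheaves of $K$ are constant on Schubert cells. Suppose $K\neq 0$, and take $w$ maximal in its support. The attracting set of $w$ meets the support only inside the cell of $w$, and there in an affine space. So the hyperbolic localization at $w$ is a shift and twist of $K_w\neq0$, a contradiction. $\square$

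### 2.4 Known properties of nearby cycles

By Lemma 1, the following results hold for every $F$.

**Theorem 2.**

(a) *([G]) The sheaf $Z_\mu$ is perverse, $I$-equivariant and Verdier self-dual, and inertia acts on it unipotently. One has $Z_\mu*A\cong A*Z_\mu$ for every equivariant perverse sheaf $A$. The complex $\pi_*Z_\mu$ is the intersection complex of $\overline{\mathrm{Gr}}{}^\mu$.*

(b) *([V], [AB, §5.2]) Up to sign, $N$ is the logarithm of the monodromy of $Z_\mu$ along loop rotation.*

(c) *([AB, Theorem 4]) Over $\bar k$, the sheaf $Z_\mu$ has a canonical filtration whose graded pieces are multiples of the $J_\lambda$.*

(d) *([AB, Theorem 7]) Let $\Delta^\psi$ be the basic Iwahori–Whittaker sheaf. Over $\bar k$, the sheaf $\Delta^\psi*Z_\mu$ is filtered by sheaves $\Delta^\psi*\Delta_w$, and also by sheaves $\Delta^\psi*\nabla_w$, with $w$ minimal in $Ww$.*

(e) *(Gabber, [BB, §5.1]) For the weight filtration, $N^j:\mathrm{gr}_jZ_\mu\to\mathrm{gr}_{-j}Z_\mu(-j)$ is an isomorphism for all $j\ge0$.*

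**Lemma 3.** *Over $k$, the sheaf $Z_\mu$ is a successive extension of the untwisted sheaves $J_\lambda$, each occurring with the weight multiplicity $m_\mu(\lambda)$. The same holds with the sheaves $\mathbb DJ_\lambda$.*

*Proof.* The filtration in (c) is canonical, hence stable under Frobenius. Its graded pieces are $J_\lambda\otimes E_\lambda$ for Frobenius modules $E_\lambda$. Kottwitz' formula over all finite extensions of $k$ says that
$$[Z_\mu]=\sum_\lambda m_\mu(\lambda)[J_\lambda]$$
in the Grothendieck group of mixed sheaves. The $J_\lambda$ have distinct irreducible supports. So $E_\lambda$ is unipotent of dimension $m_\mu(\lambda)$, and we refine the filtration. The last assertion follows by Verdier duality. $\square$

Let $\mathcal F\ell^\circ$ be the neutral component, and define
$$\Psi_\mu=\Delta_{\omega_\mu^{-1}}*Z_\mu\cong Z_\mu*\Delta_{\omega_\mu^{-1}}.$$
This is the left translate of $Z_\mu$ to $\mathcal F\ell^\circ$. Statement (b) holds for it too: translation changes loop rotation by a cocharacter of $T$, and $Z_\mu$ is $T$-equivariant.

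Exchanging the two bundles of a modification takes $\mathcal A_\mu$ to $\mathcal A_{\mu^*}$. Since nearby cycles commute with smooth pull-back, inversion of the loop group takes the equivariant sheaf $\Psi_\mu$ to $\Psi_{\mu^*}$.

## 3. Koszul duality

### 3.1 Tilting sheaves, Chern classes and monodromy

Up to a universal homeomorphism, $\mathcal F\ell^\circ$ is the flag variety $\mathbf G/\mathbf B$ of an affine Kac–Moody group, which includes the central extension and loop rotation. Let $\mathfrak h$ be the $\overline{\mathbb Q}_\ell$-span of the cocharacters of its maximal torus. Let $\mathfrak t\subset\mathfrak h$ be the span of the coroots of $G$.

Let $\mathcal D$ be the triangulated category of mixed complexes on $\mathcal F\ell^\circ$ generated by the $\Delta_w(m/2)$, with $w\in W_a$ and $m\in\mathbb Z$. No torus equivariance is imposed. Let $\mathcal P\subset\mathcal D$ be the perverse objects. The simple ones are the $\mathrm{IC}_w(m/2)$. By Lemma 3, $\Psi_\mu\in\mathcal P$. We write $\mathrm{Ext}^i(A,A')_j$ for the weight $j$ part of the Ext group over $\bar k$.

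There are two families of natural transformations on $\mathcal D$:
$$c(\chi):A\to A[2](1)\quad(\chi\in\mathfrak h^*),\qquad\qquad n(h):A\to A(-1)\quad(h\in\mathfrak h).$$
The first is the Chern class of the line bundle attached to $\chi$. The second is the logarithm of Verdier's monodromy for the left action of the torus.

A perverse sheaf is *tilting* if over $\bar k$ it has a filtration by $\Delta$'s and a filtration by $\nabla$'s. Over $\bar k$ such a sheaf is a direct sum of indecomposable ones $T_w$, and it is determined by its class in the Grothendieck group. We give $T_w$ the mixed structure of [BY], which agrees with that of $\Delta_w$ on the open cell.

The sheaf $\Xi=T_{w_0}$ is supported on $G/B$. Over $\bar k$ it is the projective cover of $\delta$ among Schubert-constructible perverse sheaves on $G/B$, and its endomorphism algebra is generated by $n(\mathfrak t)$ ([S], [BBM]). Up to shift, it is the average of $\Delta^\psi$ under the pro-unipotent radical of $I$ [BY, §4.4].

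### 3.2 The theorem of Bezrukavnikov and Yun

The equivariant category $\mathcal E$ of $\mathbf B\backslash\mathbf G/\mathbf B$ acts by convolution on the right. The completed monodromic category $\widehat{\mathcal M}$ of [BY] acts on the left, and the two actions commute. The category $\widehat{\mathcal M}$ contains free-monodromic objects $\tilde\Delta_w,\tilde\nabla_w,\tilde T_w$. For $E\in\mathcal E$ they satisfy
$$\tilde\Delta_w*E=\Delta_w*E,\qquad\tilde\nabla_w*E=\nabla_w*E,\qquad\tilde T_w*E=T_w*E.\tag{2}$$

The following is [BY, Theorems 5.2.1 and 5.3.1], composed with inversion. As in [BY, §0.4], the dual Kac–Moody group is replaced by $\mathbf G$ using a $W_a$-equivariant isomorphism $\nu:\mathfrak h^*\to\mathfrak h$. Such an isomorphism sends each simple root to a multiple of its coroot.

**Theorem 4 (Bezrukavnikov–Yun).** *There are a triangulated auto-equivalence $\kappa$ of $\mathcal D$ and an equivalence $\Phi:\mathcal E\to\widehat{\mathcal M}$ reversing the order of convolution, with the following properties.*

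(a) *Both turn the twist $(\frac12)$ into $[-1](-\frac12)$.*

(b) *$\kappa$ sends $\Delta_w,\nabla_w,\mathrm{IC}_w,T_w$ to $\Delta_{w^{-1}},\nabla_{w^{-1}},T_{w^{-1}},\mathrm{IC}_{w^{-1}}$. The functor $\Phi$ sends $\Delta_w,\nabla_w,\mathrm{IC}_w$ to $\tilde\Delta_{w^{-1}},\tilde\nabla_{w^{-1}},\tilde T_{w^{-1}}$.*

(c) *$\kappa$ exchanges the two actions. In particular $\kappa(A*E)\cong\Phi(E)*\kappa(A)$, and up to sign $\kappa$ exchanges $c(\chi)$ and $n(\nu\chi)$.*

(d) *$\mathrm{Ext}^i(A,A')_j\cong\mathrm{Ext}^{i-j}(\kappa A,\kappa A')_{-j}$.*

## 4. Statement of the main result

### 4.1 Self-duality of nearby cycles

For $A\in\mathcal P$, let $m(A)$ be the number of Jordan–Hölder factors which are twists of $\delta$. Call $A$ *negligible* if $m(A)=0$. Let $\mathfrak tA\subset A$ be the sum of the images of the maps $n(h):A(1)\to A$, for $h\in\mathfrak t$. Define $R(A)$ to be the quotient of $A/\mathfrak tA$ by its largest negligible subobject.

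**Theorem 5.** *For every dominant coweight $\mu$:*

1. *$\Psi_\mu\cong R(T_{w_\mu\omega_\mu^{-1}})(d/2)$.*
2. *There is an isomorphism $\kappa(\Psi_\mu)\cong\Psi_{\mu^*}$, unique up to a scalar.*
3. *Under this isomorphism, $\kappa(L)$ is a non-zero multiple of $N$, and $\kappa(N)$ is a non-zero multiple of $L$.*

### 4.2 Reduction to two propositions

We have $w_\mu^{-1}\omega_\mu=w_{\mu^*}\omega_{\mu^*}^{-1}$. Parts 1 and 2 therefore follow from the next two statements.

**Proposition 6.** *There is an isomorphism $\Psi_\mu\cong R(T_{w_\mu\omega_\mu^{-1}})(d/2)$. Every endomorphism of $\Psi_\mu$ over $k$ is a scalar.*

**Proposition 7.** *There is an isomorphism $\kappa(\Psi_\mu)\cong R(T_{w_\mu^{-1}\omega_\mu})(d/2)$.*

Section 5 contains the argument common to both. Proposition 7 is proved in section 6, Proposition 6 in section 7, and part 3 in section 8.

## 5. Recovering a sheaf from its average

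### 5.1 Reduced sheaves

Call $A\in\mathcal P$ *reduced* if it has no non-zero negligible subobject and no non-zero negligible quotient.

**Lemma 8.** *Let $A\in\mathcal P$. If $\tilde\nabla_s*A$ and $\tilde\Delta_s*A$ are perverse for every simple reflection $s\in W_a$, then $A$ is reduced. The same conclusion holds if all $A*\nabla_s$ and $A*\Delta_s$ are perverse.*

*Proof.* Suppose there is an exact sequence
$$0\to\mathrm{IC}_w(m/2)\to A\to C\to0$$
with $w\neq e$. Choose $s$ with $sw<w$. By (2), the functor $\tilde\nabla_s*-$ has amplitude $[-1,0]$ on simple objects, hence on all of $\mathcal P$. So ${}^pH^{-2}(\tilde\nabla_s*C)=0$. It follows that ${}^pH^{-1}(\tilde\nabla_s*\mathrm{IC}_w(m/2))$ injects into ${}^pH^{-1}(\tilde\nabla_s*A)=0$. But the former is a twist of $\mathrm{IC}_w$, a contradiction.

Quotients are excluded in the same way, using $\tilde\Delta_s$ and ${}^pH^1$. For the second assertion choose $s$ with $ws<w$. $\square$

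### 5.2 Convolution with the big tilting sheaf

We use two versions of the same functor:

- $\Theta A=\tilde T_{w_0}*A$, defined on all of $\mathcal P$;
- $\Theta'A=\Xi*A$, defined on the $I$-equivariant objects of $\mathcal P$.

By (2) they agree on simple objects. Since $\Xi$ has both kinds of filtration, $\Xi*\mathrm{IC}_w$ is perverse. So both functors are exact, with values in $\mathcal P$.

Applying $\Phi$ and $\kappa$ to the restriction map $\mathrm{IC}_{w_0}\to\delta[d](d/2)$ gives maps
$$\tilde T_{w_0}\to\tilde\Delta_e(-d/2),\qquad \Xi\to\delta(-d/2).$$
The second is induced by the first. It is non-zero, hence surjective. We obtain natural maps $\epsilon_A$ from $\Theta A$, and from $\Theta'A$, to $A(-d/2)$.

**Lemma 9.** *Let $A\in\mathcal P$ be reduced, with $\mathfrak tA=0$. Then $\epsilon_A$ is surjective and induces an isomorphism $R(\Theta A)\cong A(-d/2)$. If $A$ is $I$-equivariant, the same holds for $\Theta'$.*

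*Proof.* The argument is the same for both functors. We begin with simple objects.

If $w\neq e$, choose $s$ with $ws<w$. Then $\Xi*\mathrm{IC}_w$ is a pull-back from the partial flag variety attached to $s$, so it is negligible.

For $\delta$, we use that $\Xi$ is its projective cover and that $n(\mathfrak t)$ generates $\mathrm{End}(\Xi)$. Over $\bar k$ this gives
$$m(\Xi/\mathfrak t\Xi)=\dim\mathrm{Hom}(\Xi,\Xi/\mathfrak t\Xi)=\dim\bigl(\mathrm{End}(\Xi)/n(\mathfrak t)\mathrm{End}(\Xi)\bigr)=1.$$

The functor $Q(A)=\Theta A/\mathfrak t\,\Theta A$ is right exact. By induction on the length, we obtain for every $A$
$$m(Q(A))\le m(A).\tag{3}$$
The cokernel of $\epsilon_A$ is negligible when $A$ is simple. By the snake lemma it is negligible for every $A$.

Now let $A$ be as in the statement. It has no negligible quotient, so $\epsilon_A$ is surjective. Monodromy commutes with all morphisms and $\mathfrak tA=0$, so $\epsilon_A$ factors through $Q(A)$. By (3), the kernel of $Q(A)\to A(-d/2)$ is negligible. This kernel contains every negligible subobject of $Q(A)$, because $A$ has none. $\square$

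## 6. Proof of Proposition 7

### 6.1 The dual sheaf is perverse and reduced

Let $\mathcal W\subset\mathcal P$ be the class of successive extensions of the objects $\Delta_x*\nabla_y$ and $\nabla_x*\Delta_y$, where $x,y\in\tilde W$ and $xy\in W_a$. No Tate twists are allowed.

Replacing $(x,y)$ by $(x\tau,\tau^{-1}y)$ with $\tau\in\Omega$, we may assume $x,y\in W_a$. Then Theorem 4 and (2) give
$$\kappa(\Delta_x*\nabla_y)\cong\nabla_{y^{-1}}*\Delta_{x^{-1}},\qquad\kappa(\nabla_x*\Delta_y)\cong\Delta_{y^{-1}}*\nabla_{x^{-1}}.\tag{4}$$
Hence $\kappa$ preserves $\mathcal W$.

**Lemma 10.** *The objects $\Psi_\mu$, $\Psi_\mu*\nabla_s$ and $\Psi_\mu*\Delta_s$ lie in $\mathcal W$, for every simple reflection $s\in W_a$. Consequently $\Psi_\mu$ and $\kappa(\Psi_\mu)$ are perverse and reduced.*

*Proof.* For $\Psi_\mu$ this is Lemma 3.

Fix $s$. A translation adds to the simple affine root of $s$ a multiple of the null root. For regular translations this multiple is non-zero, and it has opposite signs on the dominant and on the antidominant chamber. So one of two cases occurs.

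- We have $t_bs>t_b$ for all regular dominant $b$. Then (1) gives
$$J_\lambda*\nabla_s=\Delta_{t_{-a}}*\nabla_{t_bs},\qquad \mathbb DJ_\lambda*\Delta_s=\nabla_{t_{-a}}*\Delta_{t_bs}.$$
- We have $t_{-a}s>t_{-a}$ for all regular dominant $a$. Then (1) gives
$$\mathbb DJ_\lambda*\nabla_s=\Delta_{t_b}*\nabla_{t_{-a}s},\qquad J_\lambda*\Delta_s=\nabla_{t_b}*\Delta_{t_{-a}s}.$$

In either case, the two filtrations of Lemma 3 prove the first assertion.

It follows that $\kappa(\Psi_\mu)$ lies in $\mathcal W$. So do $\tilde\nabla_s*\kappa(\Psi_\mu)=\kappa(\Psi_\mu*\nabla_s)$ and $\tilde\Delta_s*\kappa(\Psi_\mu)=\kappa(\Psi_\mu*\Delta_s)$. All objects of $\mathcal W$ are perverse, so Lemma 8 applies to $\kappa(\Psi_\mu)$ and to $\Psi_\mu$. $\square$

### 6.2 Chern classes on nearby cycles

**Lemma 11.** *The map $c(\chi)$ vanishes on $\Psi_\mu$ for every $\chi$ in the span of the simple affine roots. In particular $\mathfrak t\,\kappa(\Psi_\mu)=0$.*

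*Proof.* The null root extends to a character of $\mathbf G$, so its line bundle is trivial. It remains to treat a root $\alpha$ of $G$.

The line bundle of $\alpha$ on $\mathcal F\ell$ is invariant under left translation, so we may work with $Z_\mu$. This bundle extends to $M_\mu$, as the bundle associated by $\alpha$ to the $B$-reduction at $t=0$. On the generic fibre, the point $t=0$ lies in the domain of the trivialization, so the bundle is trivial there.

Cup product with the Chern class on $\mathrm R\Psi(\mathcal A_\mu)$ is obtained by applying $\mathrm R\Psi$ to cup product on the generic fibre. Hence it is zero. The last assertion follows from Theorem 4(c). $\square$

### 6.3 Averaging

By Theorem 2(a),
$$Z_\mu*\mathrm{IC}_{w_0}=\pi^*\pi_*Z_\mu[d](d/2)=\mathrm{IC}_{w_\mu}.$$
After left translation this reads $\Psi_\mu*\mathrm{IC}_{w_0}=\mathrm{IC}_{\omega_\mu^{-1}w_\mu}$. Applying $\kappa$ gives
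$$\Theta\,\kappa(\Psi_\mu)\cong T_{w_\mu^{-1}\omega_\mu}.\tag{5}$$
By Lemmas 10 and 11, Lemma 9 applies to $\kappa(\Psi_\mu)$. This proves Proposition 7. $\square$

## 7. Proof of Proposition 6

Put $\omega=\omega_\mu$ and $v=w_\mu\omega^{-1}$.

**Lemma 12.** *There is an isomorphism $\Xi*\Psi_\mu\cong T_v$ over $k$. The endomorphisms of $T_v$ over $k$ are scalars.*

*Proof.* We first show that $\Xi*\Psi_\mu$ is tilting. Averaging on the left commutes with convolution on the right. So by Theorem 2(d), the sheaf $\Xi*Z_\mu$ is, over $\bar k$, a successive extension of sheaves $\Xi*\Delta_w$ with $w$ minimal in $Ww$. Each of these is filtered by the sheaves $\Delta_u*\Delta_w=\Delta_{uw}$, for $u\in W$. The same holds with $\nabla$. Thus $\Xi*Z_\mu$ is tilting, and so is its right translate $\Xi*\Psi_\mu$.

Next we compute its class in the Grothendieck group of $\mathcal P$. By (1) and (4),
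$$\kappa(\Delta_\omega*J_\lambda)\cong\mathbb DJ_{-\lambda}*\Delta_{\omega^{-1}}$$
for every weight $\lambda$ with $m_{\mu^*}(\lambda)\ne0$. Since $m_{\mu^*}(\lambda)=m_\mu(-\lambda)$, Lemma 3 gives $[\kappa\Psi_{\mu^*}]=[\Psi_\mu]$. The functors $\Theta$ and $\Theta'$ agree on simple objects. So (5), applied to $\mu^*$, gives
$$[\Xi*\Psi_\mu]=[\Theta\,\kappa\Psi_{\mu^*}]=[T_v].$$
Hence the two sheaves are isomorphic over $\bar k$, and their Frobenius structures agree on the open cell.

It remains to compare the Frobenius structures everywhere. By Theorem 4(d),
$$\mathrm{Ext}^0(T_v,T_v)_j\cong\mathrm{Ext}^{-j}(\mathrm{IC}_{v^{-1}},\mathrm{IC}_{v^{-1}})_{-j}.$$
This vanishes for $j>0$ and consists of the scalars for $j=0$. That proves the second assertion. It also shows that the radical $\mathfrak r$ of the local algebra $\mathrm{End}_{\bar k}(T_v)$ has only negative weights.

The two Frobenius structures differ by an element $u\in1+\mathfrak r$. The operator $\mathrm{Fr}-1$ is invertible on each $\mathfrak r^i/\mathfrak r^{i+1}$. So the equation $g\,\mathrm{Fr}(g)^{-1}=u$ can be solved in $1+\mathfrak r$ by successive approximation. The two structures are therefore isomorphic, and the isomorphism descends to $k$ by [BBD, 5.1.2]. $\square$

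The sheaf $\Psi_\mu$ is $I$-equivariant, so $\mathfrak t\Psi_\mu=0$. It is reduced by Lemma 10. Lemmas 9 and 12 now give
$$\Psi_\mu(-d/2)\cong R(T_v).$$
If $f$ is an endomorphism of $\Psi_\mu$ over $k$, then $\Theta'(f)$ is a scalar. Since $\epsilon$ is natural and surjective, $f$ is the same scalar. This proves Proposition 6. $\square$

## 8. Monodromy and the Lefschetz operator

### 8.1 End of the proof of Theorem 5

Let $\mathfrak h_0\subset\mathfrak h$ be the hyperplane spanned by the simple affine coroots. Then $\nu^{-1}(\mathfrak h_0)$ is the hyperplane spanned by the simple affine roots.

On each sheaf $\Psi_\lambda$, the map $n(h)$ vanishes for $h\in\mathfrak h_0$, by equivariance. Loop rotation does not lie in $\mathfrak h_0$. So by Theorem 2(b), $n(h)$ is a non-zero multiple of $N$ for every $h\notin\mathfrak h_0$.

Similarly, $c(\chi)$ vanishes on $\Psi_\lambda$ for $\chi\in\nu^{-1}(\mathfrak h_0)$, by Lemma 11. The character of an ample line bundle has non-zero level, so it does not lie in this hyperplane. Hence $c(\chi)$ is a non-zero multiple of $L$ for every $\chi\notin\nu^{-1}(\mathfrak h_0)$.

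Theorem 4(c) exchanges $c(\chi)$ and $n(\nu\chi)$. This proves part 3, and with it Theorem 5. $\square$

### 8.2 A symmetry of the stalks

Put $r=2\langle\rho,\mu\rangle$. For $w\in\tilde W$, let $h^{a,b}(w)$ be the dimension of the weight $2b$ part of the degree $a$ stalk of $Z_\mu[-r](-r/2)$ at $w$. For minuscule $\mu$ this stalk is $\mathrm R^a\Psi(\overline{\mathbb Q}_\ell)_w$. Kottwitz' formula computes $\sum(-1)^ah^{a,b}(w)\,q^b$.

**Corollary 13.** *Let $c=r-l(w)$ be the codimension of the stratum of $w$. Then for all $a,b$,*
$$h^{a,b}(w)=h^{\,a+c-2b,\ c-b}(w).$$

*Proof.* Put $y=\omega_\mu^{-1}w$. By adjunction,
$$h^{a,b}(w)=\dim\mathrm{Ext}^{c-a}(\Psi_\mu,\nabla_y)_{c-2b}.$$
By Theorems 4(d) and 5, this equals $\dim\mathrm{Ext}^{2b-a}(\Psi_{\mu^*},\nabla_{y^{-1}})_{2b-c}$. Inversion identifies the stalk of $\Psi_{\mu^*}$ at $y^{-1}$ with the stalk of $\Psi_\mu$ at $y$. So the last dimension is $h^{a',b'}(w)$, where $c-a'=2b-a$ and $c-2b'=2b-c$. $\square$

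In the semistable case this is the identity $\binom ca=\binom c{c-a}$. Galashin and Lam [GL] deduced the same kind of symmetry from Koszul duality for open Richardson varieties. Their argument applies to a single Wakimoto sheaf. It does not control the differentials between different $J_\lambda$ in a stalk of $Z_\mu$, which is where Theorem 5 is needed.

### 8.3 The dual of the monodromy filtration

Let $m_{\mu,w}(j)$ be the multiplicity of $\mathrm{IC}_w(-j/2)$ in $\Psi_\mu$. These are the multiplicities studied by Görtz and Haines [GH].

**Corollary 14.** *There is a bounded complex $T^\bullet$ of tilting sheaves with the following properties.*

1. *Over $\bar k$, one has $T^{-j}\cong\bigoplus_wT_w^{\oplus m_{\mu,w}(j)}$.*
2. *$H^0(T^\bullet)\cong\Psi_\mu$, and $H^i(T^\bullet)=0$ for $i\neq0$.*
3. *$L$ induces a map of complexes $T^\bullet\to T^{\bullet+2}(1)$, and $L^j:T^{-j}\to T^j(j)$ is an isomorphism for all $j\geq0$.*

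*Proof.* Apply $\kappa$ to the weight filtration of $\Psi_{\mu^*}$. This exhibits $\Psi_\mu$ as a successive extension of the objects $\kappa(\mathrm{gr}_j\Psi_{\mu^*})$.

By inversion, $\mathrm{gr}_j\Psi_{\mu^*}$ contains $\mathrm{IC}_{w^{-1}}(-j/2)$ with multiplicity $m_{\mu,w}(j)$. The functor $\kappa$ sends this simple object to $T_w[j](j/2)$. So $\kappa(\mathrm{gr}_j\Psi_{\mu^*})=T^{-j}[j]$, with $T^{-j}$ as in part 1.

The connecting maps make $T^\bullet$ a complex. The spectral sequence computing the perverse cohomology of $\Psi_\mu$ has this complex as its only row, which gives part 2. Part 3 is the image under $\kappa$ of Theorem 2(e), by part 3 of Theorem 5. $\square$

For the modular curve, the monodromy filtration has pieces $\delta$, $\mathrm{IC}_{s_0}\oplus\mathrm{IC}_{s_1}$, $\delta$, up to twist. The complex is $\delta\to T_{s_0}\oplus T_{s_1}\to\delta$.

### 8.4 Inertia invariants

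Let $\Gamma_0$ be the inertia group of $F$. Let $f$ be the projection to $\mathcal F\ell^\circ$ from the $\mathbb G_m$-torsor of an ample line bundle.

**Corollary 15.** *There is an isomorphism $\kappa\bigl(\mathrm R\Gamma(\Gamma_0,\Psi_\mu)\bigr)\cong f_!f^!\Psi_{\mu^*}$.*

*Proof.* Since inertia acts unipotently, $\mathrm R\Gamma(\Gamma_0,\Psi_\mu)$ is the cone of $N$ shifted by $[-1]$. By the Gysin triangle, $f_!f^!\Psi_{\mu^*}$ is the cone of $L$ shifted by $[-1]$. Apply Theorem 5. $\square$
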